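\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\no}{\noindent}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eop}{\hphantom{MM}\hfill\llap{$\square$}\goodbreak\medskip}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Blow-up of critical norms for the 3-D Navier-Stokes equations
via a Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a solution $u=(u_h,u_3)$ of the 3-D Navier-Stokes equations which is
smooth before time $T$. Wang and Zhang showed that it does not blow up at $T$
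if $u_3$ stays bounded in $\dot B^{-1+3/p}_{p,q}$ with $3<p,q<\infty$, $u_h$
stays bounded in $BMO^{-1}$, and $u_h(T)\in VMO^{-1}$. We give a simpler proof.
The one-component interior regularity theory behind the original argument is
replaced by a Liouville theorem, which follows from one energy estimate for a
scalar equation. The proof assumes nothing about the energy or the pressure,
and it allows $\dot B^{-1}_{\infty,\infty}$ in place of $BMO^{-1}$.
\end{abstract}

\section{Introduction}

The velocity $u=(u_h,u_3)$, $u_h=(u_1,u_2)$, and the pressure $\pi$ of a viscous
incompressible fluid in $\R^3$ obey the Navier-Stokes equations
\begin{equation}\label{eq:NS}
\left\{\begin{array}{l}
\p_t u-\Delta u+u\cdot \na u+\na \pi=0,\\
\dv u=0.
\end{array}\right.
\end{equation}
This system is preserved by the scaling
\begin{equation}\label{eq:scaling}
u_\lambda=\lambda u(\lambda x,\lambda^2t),\qquad
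\pi_\lambda=\lambda^2\pi(\lambda x,\lambda^2t),
\end{equation}
and a space of initial data is called critical if its norm is preserved as well.
For $3<p,q<\infty$, we have the chain of critical spaces
\[
\dot H^{1/2}\hookrightarrow L^3\hookrightarrow \dot B^{-1+3/p}_{p,q}
\hookrightarrow BMO^{-1}\hookrightarrow \dot B^{-1}_{\infty,\infty}.
\]
The well-posedness theory runs along this chain from Fujita-Kato \cite{FK} in
$\dot H^{1/2}$ to Koch-Tataru \cite{KT} in $BMO^{-1}$. The corresponding question
about singularities is the following.\medskip

{\bf Must a given critical norm become unbounded when a smooth solution blows up?}
\medskip

Escauriaza-Seregin-\v{S}ver\'ak \cite{ESS} gave a positive answer for $L^3$.
For $\dot B^{-1+3/p}_{p,q}$, the answer is due to Chemin-Planchon \cite{CP} in a
restricted range of $q$, and to Gallagher-Koch-Planchon \cite{GKP} for all
$3<p,q<\infty$; see Albritton \cite{A} and Albritton-Barker \cite{AB} for other
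proofs and refinements. Wang and Zhang \cite{WZ} found that the Besov bound is
needed for one component only. Our purpose is to give a simpler proof of their
theorem.

\begin{Theorem}[\cite{WZ}]\label{thm:main}
Let $3<p,q<\infty$. Suppose that a smooth solution $(u,\pi)$ of \eqref{eq:NS} in
$\R^3\times[0,T)$ satisfies
\[
u_3\in L^\infty\big(0,T;\dot B^{-1+3/p}_{p,q}\big),\qquad
u_h\in L^\infty\big(0,T;BMO^{-1}\big),\qquad u_h(T)\in VMO^{-1}.
\]
Then $u$ is bounded in $\R^3\times(T_1,T)$ for some $T_1<T$, and it continues as a
smooth solution past $T$.
\end{Theorem}

\begin{Remark}
Smooth means only $C^\infty$: we assume neither finite energy nor any growth
condition on $\pi$. The value $u(T)$ is the limit of $u(t)$ in distributions,
whose existence is shown in Section 4. The same proof gives the conclusion under
the weaker hypotheses
\[
u_3\in L^\infty\big(0,T;\dot B^{-1+3/p}_{p,\infty}\big),\qquad
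u\in L^\infty\big(0,T;\dot B^{-1}_{\infty,\infty}\big),\qquad u(T)\in\cB_0,
\]
where $\cB_0$ is the closure of $C_0^\infty(\R^3)$ in $\dot B^{-1}_{\infty,\infty}$.
\end{Remark}

Like \cite{WZ}, we use the blow-up and backward uniqueness scheme of \cite{ESS}.
The difficulty is that backward uniqueness needs the blow-up limit to be bounded
far from the origin, while the hypotheses give decay for its third component
alone. Wang and Zhang overcome this with two interior regularity criteria in terms
of $u_3$. Each has its own compactness proof, and both rest on a regularity theorem
for the system with $u_3=0$. That theorem in turn uses estimates for the vertical
vorticity, for $\na_hu_h$ and for $\p_3u_h$, together with the criterion of
Gustafson-Kang-Tsai \cite{GKT}. A one-component criterion was also proved by
Kukavica-Rusin-Ziane \cite{KRZ}, who treat the same system by localized Stokes
estimates; see also Kang-Nguyen \cite{KN}.

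We need neither these criteria nor the regularity of that system. Instead we show
that \emph{all three} components of a blow-up limit decay at infinity. Put
$Q_R=B_R\times(-R^2,0)$. By an \emph{ancient solution} we mean a divergence-free
field $v$ with $v,\na v\in L^2(Q_R)$ for every $R$, whose vorticity
$\omega=\na\times v$ satisfies
\begin{equation}\label{eq:vort}
\p_t\omega_i-\Delta\omega_i+\dv(\omega_iv-v_i\omega)=0,\qquad i=1,2,3,
\end{equation}
in distributions in $\R^3\times(-\infty,0)$.

\begin{Theorem}\label{thm:liouville}
Let $v$ be an ancient solution such that, for some constant $K$,
\begin{equation}\label{eq:growth}
\int_{Q_R}\big(|v|^4+|\na v|^2\big)dxdt\le KR\qquad\text{for all }R\ge1.
\end{equation}
If $v_3=0$, then $v=0$.
\end{Theorem}

If a blow-up limit is translated to spatial infinity, its third component
disappears, and by Theorem \ref{thm:liouville} so does the whole field. The
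classical $\varepsilon$-regularity criterion is then enough. It is applied only to
the smooth solution $u$, so the limits need no pressure and no local energy
inequality.

Theorem \ref{thm:liouville} uses the fact that $\omega_3$ is not stretched when
$v_3=0$. This observation goes back at least to Neustupa-Penel \cite{NP}, and a
local energy estimate for $\omega_3$ is the first step of the regularity proofs in
\cite{WZ,KRZ}. Our point is that, under \eqref{eq:growth}, such an estimate on
large cylinders already forces $v=0$, so that the later steps can be dropped. For
Liouville theorems for bounded ancient solutions, see
Koch-Nadirashvili-Seregin-\v{S}ver\'ak \cite{KNSS}. For one-component conditions
under a pointwise type I bound, which is not available here, see Bae-Kang \cite{BK}.

\section{Classical regularity and uniqueness theorems}

For $z_0=(x_0,t_0)$, let $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0)$. We use three
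quantities which are unchanged by \eqref{eq:scaling}:
\begin{gather*}
C(u,r,z_0)\triangleq r^{-2}\int_{Q_r(z_0)}|u|^3dxdt,\qquad
D(\pi,r,z_0)\triangleq r^{-2}\int_{Q_r(z_0)}|\pi|^{3/2}dxdt,\\
F(u,r,z_0)\triangleq r^{-1}\int_{Q_r(z_0)}\big(|u|^4+|\na u|^2\big)dxdt.
\end{gather*}
We omit $z_0$ when it is the origin. Apart from textbook analysis, the proof
quotes only the three results below. The first is the criterion of
Caffarelli-Kohn-Nirenberg \cite{CKN}, in the form of \cite[Lemma 2.2]{ESS}.

\begin{Proposition}\label{prop:CKN}
There are absolute constants $\varepsilon_0,C_0>0$ such that any smooth solution
of \eqref{eq:NS} in $Q_r(z_0)$ with $C(u,r,z_0)+D(\pi,r,z_0)<\varepsilon_0$
satisfies $|\na^ju|\le C_0r^{-1-j}$ in $Q_{r/2}(z_0)$ for $0\le j\le3$.
\end{Proposition}

The result is stated in \cite{ESS} for suitable weak solutions. To obtain the form
above, apply it on compactly contained cylinders which exhaust $Q_r(z_0)$.

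The second consists of the backward uniqueness and unique continuation theorems
\cite[Theorems 5.1 and 4.1]{ESS}.

\begin{Proposition}\label{prop:ESS}
Let $w$ be a vector field on $\Omega\times(t_1,t_2)$ such that $w$, $\na w$,
$\na^2w$, $\p_tw$ are bounded and $|\p_tw-\Delta w|\le C(|w|+|\na w|)$. Then $w=0$
in each of the following cases:
\begin{enumerate}
\item $\Omega$ is a half-space and $w(\cdot,t_2)=0$;
\item $\Omega=B_L$ with $L>1$, and $w=0$ in $B_1\times(t_1,t_2)$.
\end{enumerate}
\end{Proposition}

The third is local solvability for bounded data; see \cite{GIM} and
\cite[Section 4]{KNSS}. Here $\mathbb P$ is the Leray projection.

\begin{Proposition}\label{prop:local}
For divergence-free $u_0\in L^\infty(\R^3)$, the equation
\begin{equation}\label{eq:mild}
u(t)=e^{t\Delta}u_0-\int_0^te^{(t-s)\Delta}\mathbb P\dv(u\otimes u)(s)\,ds
\end{equation}
has a bounded solution for $0<t<c\|u_0\|_{L^\infty}^{-2}$, with $c>0$ absolute.
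Bounded solutions of \eqref{eq:mild} are unique, and are smooth solutions of
\eqref{eq:NS} for $t>0$.
\end{Proposition}

\section{Critical spaces and mollification}

For $s<0$, we norm the homogeneous Besov spaces by
\[
\|f\|_{\dot B^s_{p,q}}=\big\|\tau^{-s/2}\|e^{\tau\Delta}f\|_{L^p}
\big\|_{L^q(\R_+,d\tau/\tau)}.
\]
The space $BMO^{-1}$ consists of the divergences of vector fields in $BMO$, and
$VMO^{-1}$ consists of the divergences of fields in the $BMO$-closure of
$C_0^\infty$. Let $3<p,q<\infty$. It is standard \cite{BCD,LR} that
\[
\dot B^{-1+3/p}_{p,q}\hookrightarrow\dot B^{-1+3/p}_{p,\infty}
\hookrightarrow\dot B^{-1}_{\infty,\infty},\qquad
BMO^{-1}\hookrightarrow\dot B^{-1}_{\infty,\infty},
\]
and that $C_0^\infty$ is dense in $\dot B^{-1+3/p}_{p,q}$. Hence both
$\dot B^{-1+3/p}_{p,q}$ and $VMO^{-1}$ are contained in $\cB_0$. These spaces enter
the proof through the next lemma.

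\begin{Lemma}\label{lem:moll}
Let $\varphi\in C_0^\infty(\R^3)$, $\varphi_r=r^{-3}\varphi(\cdot/r)$ and
$3<p\le\infty$. Then
\[
\|\varphi_r*f\|_{L^p}\le C(\varphi)\,r^{-1+3/p}\|f\|_{\dot B^{-1+3/p}_{p,\infty}}.
\]
If $f\in\cB_0$, then $r\|\varphi_r*f\|_{L^\infty}\to0$ as $r\to0$.
\end{Lemma}

\no{\bf Proof.} By scaling, take $r=1$. The inequality follows from
\[
\varphi*f=\varphi*e^{\Delta}f-\int_0^1\Delta\varphi*e^{\tau\Delta}f\,d\tau,
\]
since $\|e^{\tau\Delta}f\|_{L^p}\le\tau^{-1/2}\|f\|_{\dot B^{-1+3/p}_{p,\infty}}$
for $\tau\le1$. The last assertion is clear for $f\in C_0^\infty$, and extends to
$\cB_0$ by the inequality with $p=\infty$.\eop

From now on, we fix a radial function $0\le\rho\in C_0^\infty(B_1)$ with integral
one, and write
\[
S_rf=\rho_r*f
\]
for mollification in $x$. The following is a local form of the refined Sobolev
inequality of G\'erard-Meyer-Oru \cite{GMO}, proved by Hedberg's method \cite{H}.

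\begin{Lemma}\label{lem:L4}
If $f$ is smooth and $|S_rf|\le M/r$ for $0<r\le1$, then
\[
\int_{B_1}|f|^4dx\le C(M)\Big(1+\int_{B_2}|\na f|^2dx\Big).
\]
\end{Lemma}

\no{\bf Proof.} Let $h$ be the maximal function of $1_{B_2}|\na f|$. For
$x\in B_1$ and $0<r\le1$,
\[
|f(x)|\le|S_rf(x)|+\int_0^rS_s|\na f|(x)\,ds\le M/r+Crh(x).
\]
The choice $r=(1+h(x))^{-1/2}$ gives $|f|^4\le C(M)(1+h^2)$. Now use the maximal
theorem in $L^2$.\eop

\section{Blow-up of the critical norm}

Here we deduce Theorem \ref{thm:main} from Theorem \ref{thm:liouville}, whose proof
is independent and is given in Section 5. By Lemma \ref{lem:moll}, there is $M$
such that
\begin{equation}\label{eq:M}
\|S_ru(t)\|_{L^\infty}\le Mr^{-1},\qquad \|S_ru_3(t)\|_{L^p}\le Mr^{-1+3/p}
\end{equation}
for all $r>0$ and almost every $t\in(0,T)$, hence for every $t$ by continuity.
These bounds are invariant under translations and under \eqref{eq:scaling}.

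Let $\Gamma=1/(4\pi|x|)$. By the mean value property, $\Gamma-S_r\Gamma$ vanishes
outside $B_r$. So we may convolve it with the equation
$-\Delta\pi=\p_i\p_j(u_iu_j)$, whatever the growth of $\pi$, and we get
\begin{equation}\label{eq:press}
\pi-S_r\pi=\p_i\p_j(\Gamma-S_r\Gamma)*(u_iu_j).
\end{equation}
The operator on the right is $(I-S_r)\mathcal R_i\mathcal R_j$, where
$\mathcal R_i$ are the Riesz transforms. Since its kernel is supported in $B_r$,
the Calder\'on-Zygmund inequality gives
\begin{equation}\label{eq:CZ}
\|\pi-S_1\pi\|_{L^{3/2}(B_R)}\le C\|u\|_{L^3(B_{R+1})}^2 .
\end{equation}

We call $Q_r(z_0)$ \emph{admissible} if $64r^2<t_0\le T$. Our first lemma bounds the
scaled energy. Bounds of this kind, depending also on the size of $u$ and $\pi$ at
unit scale, appear in \cite{WZ} for $BMO^{-1}$ and in Seregin-Zhou \cite{SZ}, who
use the refined Sobolev inequality, for $\dot B^{-1}_{\infty,\infty}$. We avoid
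their iteration on the pressure by a Caccioppoli inequality without pressure, an
idea due to Wolf \cite{W}.

\begin{Lemma}\label{lem:energy}
There is $K=K(M)$ such that $F(u,r,z_0)\le K$ for every admissible $Q_r(z_0)$.
\end{Lemma}

\no{\bf Proof.} We first show that if $\overline{Q_{4r}(z)}\subset\R^3\times(0,T)$,
then
\begin{equation}\label{eq:sub}
F(u,r,z)\le C(M)\big(1+F(u,4r,z)\big)^{3/4}.
\end{equation}
Translate and rescale so that $Q_r(z)=Q_1$. The divergence-free field $w=u-S_1u$
solves
\[
\p_tw-\Delta w+u\cdot\na w+\na\tilde\pi=f,\qquad
\tilde\pi=\pi-S_1\pi,\quad f=\dv S_1(u\otimes u)-u\cdot\na S_1u.
\]
With $b(t)=\|u(t)\|_{L^3(B_4)}$, H\"older's inequality and \eqref{eq:CZ} give
\[
\|w\|_{L^3(B_3)}+\|\na S_1u\|_{L^\infty(B_3)}\le Cb,\qquad
\|\tilde\pi\|_{L^{3/2}(B_3)}+\|f\|_{L^{3/2}(B_3)}\le Cb^2.
\]
Let $\zeta\ge0$ be a cutoff function equal to $1$ on $Q_2$ and to $0$ near the
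parabolic boundary of $Q_3$. Testing with $2\zeta w$, we obtain
\[
2\int_{Q_2}|\na w|^2\le\int_{Q_3}\Big(|w|^2(\p_t\zeta+\Delta\zeta)
+(|w|^2u+2\tilde\pi w)\cdot\na\zeta+2\zeta f\cdot w\Big)
\le C\int_{-9}^0(b^2+b^3)dt.
\]
Therefore
\[
\int_{Q_2}|\na u|^2\le C\Big(1+\int_{Q_4}|u|^3\Big)\le C\big(1+F(u,4)\big)^{3/4},
\]
and \eqref{eq:sub} follows from Lemma \ref{lem:L4}.

We conclude by a standard absorption argument (cf. \cite{Si}). Let $Q_r(z_0)$ be
admissible with $t_0<T$, and set
\[
\Phi=\sup\big\{F(u,s,z):\ Q_{8s}(z)\subset Q_{8r}(z_0)\big\},
\]
which is finite because $u$ is smooth. If $Q_{8s}(z)\subset Q_{8r}(z_0)$, cover
$Q_{4s}(z)$ by an absolute number of cylinders $Q_{s/2}(z')$ with
$z'\in\overline{Q_{4s}(z)}$. Each of them competes in the supremum, since
$Q_{4s}(z')\subset Q_{8s}(z)$. Thus $F(u,4s,z)\le C\Phi$, and \eqref{eq:sub} yields
$\Phi\le C(M)(1+\Phi)^{3/4}$. Hence $F(u,r,z_0)\le\Phi\le K(M)$. The remaining case
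follows by letting $t_0\uparrow T$.\eop

Next we remove the pressure from Proposition \ref{prop:CKN}, using the usual
expansion into near and far parts (cf. \cite[Chapter 11]{LR}).

\begin{Lemma}\label{lem:eps}
If $Q_{2r}(z_0)$ is admissible and $c(t)=S_r\pi(x_0,t)$, then
\begin{equation}\label{eq:D}
D(\pi-c,\theta r,z_0)\le C\theta^{-2}\,C(u,2r,z_0)+C(M)\theta^{5/2}
\qquad\text{for }0<\theta\le1.
\end{equation}
Consequently, there are $\varepsilon,\kappa\in(0,1)$, depending only on $M$, such
that for admissible $Q_r(z_0)$,
\begin{equation}\label{eq:eps}
C(u,r,z_0)<\varepsilon\quad\Longrightarrow\quad
|\na^ju|\le C(M)r^{-1-j}\ \text{ in }Q_{\kappa r}(z_0),\quad 0\le j\le3.
\end{equation}
\end{Lemma}

\no{\bf Proof.} Again let $Q_r(z_0)=Q_1$. For $R\ge1$, put
$m_R(t)=R^{-4}\int_{B_{3R}}|u(x,t)|^2dx$. Covering $B_{3R}$ by $CR^3$ unit balls, we
get $\|m_R\|_{L^2(-1,0)}\le C(M)/R$ from Lemma \ref{lem:energy}. We have
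$S_R\Gamma-S_{2R}\Gamma=R^{-1}\Psi(\cdot/R)$ for a fixed $\Psi\in C_0^\infty(B_2)$.
Using \eqref{eq:press} for the first term, we find
\[
|\na(S_R\pi-S_{2R}\pi)|+|\dv S_R(u\otimes u)|\le Cm_R(t)\qquad\text{in }Q_1.
\]
Together with $|S_Ru|\le M/R$, this shows that
\[
\na S_R\pi=(\Delta-\p_t)S_Ru-\dv S_R(u\otimes u)\longrightarrow0
\quad\text{in }\mathcal D'(Q_1)\text{ as }R\to\infty.
\]
We may therefore sum over $R=1,2,4,\dots$ to get
$\|\na S_1\pi\|_{L^2_tL^\infty_x(Q_1)}\le C(M)$. Hence
$\int_{Q_\theta}|S_1\pi-c|^{3/2}\le C(M)\theta^{9/2}$, and \eqref{eq:CZ} gives
\eqref{eq:D}.

For \eqref{eq:eps}, use \eqref{eq:D} with $r/2$ in place of $r$. Choose first
$\theta$ and then $\varepsilon$ so small that Proposition \ref{prop:CKN} applies to
$(u,\pi-c)$ in $Q_{\theta r/2}(z_0)$, and take $\kappa=\theta/4$.\eop

\no{\bf Proof of Theorem \ref{thm:main}.} Consider all sequences
\begin{equation}\label{eq:uk}
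u^k(x,t)=r_ku(x_k+r_kx,\,T+r_k^2t),\qquad x_k\in\R^3,\quad r_k\to0.
\end{equation}
Below, convergence means convergence in $L^3(Q_R)$ for every $R$. Let $\cL$ be the
set of limits of such sequences. We shall prove that $\cL=\{0\}$.\medskip

{\bf Step 1.} The set of blow-up limits\smallskip

Write the equation as
\begin{equation}\label{eq:flux}
\p_tu=\dv\big(\na u-u\otimes u-(\pi-c)I\big).
\end{equation}
By Lemma \ref{lem:energy} and \eqref{eq:D} with $\theta=1$, the matrix on the right
belongs to $L^{3/2}(Q_r(x_0,T))$ for every $x_0$ and small $r$. So $u(t)$ has a limit
$u(T)$ in distributions. By the Fatou property of Besov spaces,
$u_3(T)\in\dot B^{-1+3/p}_{p,q}$. As $u_h(T)\in VMO^{-1}$, we have $u(T)\in\cB_0$.

For fixed $R$ and large $k$, the same estimates bound $u^k$ in $L^4(Q_R)$,
$\na u^k$ in $L^2(Q_R)$, and the rescaled matrix in \eqref{eq:flux} in
$L^{3/2}(Q_R)$. By the Aubin-Lions lemma, $(u^k)$ is precompact in $L^2(Q_R)$, and
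hence in $L^3(Q_R)$. So every sequence \eqref{eq:uk} has a convergent subsequence.
It follows that
\begin{equation}\label{eq:compact}
\cL\text{ is sequentially compact and invariant under translations in }x.
\end{equation}
Indeed, given $v^k\in\cL$, choose rescalings $u^k$ with $r_k\le1/k$ and
$\|u^k-v^k\|_{L^3(Q_k)}\le1/k$, and extract a convergent subsequence. A translation
by $y$ just replaces $x_k$ with $x_k+r_ky$.

Every $v\in\cL$ has the following properties.
\begin{enumerate}
\item[(a)] It is an ancient solution satisfying \eqref{eq:growth} and, for almost
every $t<0$, the bounds \eqref{eq:M}.
\item[(b)] The implication \eqref{eq:eps} holds for $v$, for all $r>0$ and
$z_0\in\R^3\times(-\infty,0]$.
\item[(c)] For $\varphi\in C_0^\infty(\R^3)$, we have
$|\langle v(t),\varphi\rangle|\le C(M,\varphi)|t|^{1/3}$ for almost every
$t\in(-1,0)$.
\end{enumerate}
Property (a) follows from the strong convergence of $u^k$, the weak convergence of
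$\na u^k$ in $L^2(Q_R)$, and lower semicontinuity. For (b), if
$C(v,r,z_0)<\varepsilon$, then $C(u^k,r,z_0)<\varepsilon$ for large $k$, and the
resulting bounds pass to the limit. For (c), \eqref{eq:flux} and H\"older's
inequality give $|\langle u^k(t)-u^k(0),\varphi\rangle|\le C(M,\varphi)|t|^{1/3}$,
while Lemma \ref{lem:moll}, applied to $\psi(x)=\varphi(-x)$, gives
\[
|\langle u^k(0),\varphi\rangle|\le r_k\|\psi_{r_k}*u(T)\|_{L^\infty}
\longrightarrow0.
\]

{\bf Step 2.} Decay at spatial infinity\smallskip

Let $v\in\cL$ and $|y_n|\to\infty$. By \eqref{eq:compact}, a subsequence of
$v(\cdot+y_n,\cdot)$ converges to some $V\in\cL$. By (a), $S_rv_3$ belongs to
$L^p(\R^3\times(-R^2,0))$ for all $r,R>0$. Since $p<\infty$, its translates by $y_n$
tend to zero in $L^p(Q_R)$. Thus $S_rV_3=0$ for every $r$, that is, $V_3=0$.
Theorem \ref{thm:liouville} gives $V=0$. We have proved that
\begin{equation}\label{eq:decay}
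\int_{Q_R(y,0)}|v|^3dxdt\longrightarrow0\quad\text{as }|y|\to\infty,
\quad\text{for every }R>0.
\end{equation}

{\bf Step 3.} Every blow-up limit vanishes\smallskip

This step is the argument of \cite{ESS}. By \eqref{eq:vort}, the vorticity $\omega$
of $v$ satisfies the boundedness conditions and the differential inequality of
Proposition \ref{prop:ESS} wherever $\na^jv$, $0\le j\le3$, are bounded.

Fix $a>0$. By \eqref{eq:decay} and (b) with $r=1$, these derivatives are bounded in
$(\R^3\setminus B_R)\times(-a,0)$ for some $R$. After translating $v$, we may assume
that they are bounded in $H\times(-a,0)$, where $H=\{x_3>-1\}$. There $\omega$ is
Lipschitz continuous, and $\omega(\cdot,0)=0$ by (c). The first case of
Proposition \ref{prop:ESS} gives $\omega=0$ in $H\times(-a,0)$, and in particular in
$B_1\times(-a,0)$.

Now fix $L>1$, and let $t_0\in(-a,0)$ be a Lebesgue point of
$G(t)=\int_{B_{L+1}}|v(x,t)|^4dx$. For $z=(x_0,t_0+\kappa^2r^2/2)$, H\"older's
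inequality gives
\[
C(v,r,z)\le C\Big(r^{-1}\int_{t_0-r^2}^{t_0+r^2}G(t)dt\Big)^{3/4}=O(r^{3/4})
\quad\text{as }r\to0,
\]
uniformly in $x_0\in B_L$. By (b), the derivatives $\na^jv$, $0\le j\le3$, are
bounded in $B_L\times J$ for an open interval $J\subset(-a,0)$ containing $t_0$. The
second case of Proposition \ref{prop:ESS} gives $\omega=0$ in $B_L\times J$. These
intervals cover almost all of $(-a,0)$ and $L$ is arbitrary, so $\omega=0$ in
$\R^3\times(-a,0)$.

Hence $v(t)$ is harmonic for almost every $t\in(-a,0)$, and
$|v(t)|=|S_rv(t)|\le M/r$ for all $r$. As $a$ is arbitrary, $v=0$.\medskip

{\bf Step 4.} Boundedness and continuation\smallskip

Every sequence \eqref{eq:uk} now has a subsequence converging to zero. Since the
centers $x_k$ are arbitrary, this means that
\[
\sup_{x_0\in\R^3}C\big(u,r,(x_0,T)\big)\longrightarrow0\quad\text{as }r\to0.
\]
By \eqref{eq:eps}, $\na^ju$ is bounded in $\R^3\times(T_1,T)$ for $0\le j\le3$ and
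some $T_1<T$.

It remains to check that $u$ solves \eqref{eq:mild} from any initial time
$t_1\in(T_1,T)$. By \eqref{eq:press},
\[
(\p_t-\Delta)(u-S_Ru)=-(I-S_R)\mathbb P\dv(u\otimes u).
\]
Both $u-S_Ru$ and the right side are bounded, so Duhamel's formula holds. Let
$R\to\infty$ in it. We have $S_Ru\to0$ uniformly. The kernel $k_t$ of
$e^{t\Delta}\mathbb P\dv$ has integral zero and $\|k_t\|_{L^1}\le Ct^{-1/2}$, so
$\|S_Rk_t\|_{L^1}\to0$. Dominated convergence gives \eqref{eq:mild}. For $t_1$ close
to $T$, Proposition \ref{prop:local} continues $u$ past $T$.\eop

\section{Liouville theorem in terms of one velocity component}

\no{\bf Proof of Theorem \ref{thm:liouville}.} Since $v_3=0$, the third equation in
\eqref{eq:vort} says that $\sigma=\p_1v_2-\p_2v_1$ solves
\[
\p_t\sigma-\Delta\sigma+\dv(\sigma v)=0.
\]
We only know that $\sigma$ is locally in $L^2$, so we mollify and test with a
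bounded function of it.\medskip

{\bf Step 1.} The vertical vorticity vanishes\smallskip

Fix $R\ge1$. For $0<\delta<1$, the function $\sigma_\delta=S_\delta\sigma$ is smooth
in $x$ and absolutely continuous in $t$, and
\begin{equation}\label{eq:comm}
\p_t\sigma_\delta-\Delta\sigma_\delta+v\cdot\na\sigma_\delta=e_\delta
\triangleq\int\big(v(x,t)-v(y,t)\big)\cdot\na\rho_\delta(x-y)\,\sigma(y,t)\,dy.
\end{equation}
As in DiPerna-Lions \cite{DL}, $e_\delta\to0$ in $L^1(Q_R)$ as $\delta\to0$. Indeed,
the Cauchy-Schwarz inequality gives
$\|e_\delta\|_{L^1(Q_R)}\le C\|\na v\|_{L^2(Q_{R+1})}\|\sigma\|_{L^2(Q_{R+1})}$. By
density, we may therefore replace $\sigma$ by a smooth function $\phi$, for which the
integral equals $v\cdot S_\delta\na\phi-S_\delta(v\cdot\na\phi)$ and tends to zero.

Let $\beta(s)=\log\cosh s$. Then
\[
\beta'(s)=\tanh s,\qquad 0<\beta''\le1,\qquad
\tfrac12\tanh^2s\le\beta(s)\le s\tanh s\le s^2.
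\]
Take a cutoff function $0\le\zeta\le1$, equal to $1$ on $Q_{R/2}$ and to $0$ near the
parabolic boundary of $Q_R$, with
$|\na\zeta|^2+|\na^2\zeta|+|\p_t\zeta|\le CR^{-2}$. Multiplying \eqref{eq:comm} by
$\zeta^2\beta'(\sigma_\delta)$, we get
\[
\frac{d}{dt}\int\zeta^2\beta(\sigma_\delta)dx
+\int\zeta^2\beta''(\sigma_\delta)|\na\sigma_\delta|^2dx
=\int\Big(\beta(\sigma_\delta)(\p_t+\Delta+v\cdot\na)\zeta^2
+\zeta^2\beta'(\sigma_\delta)e_\delta\Big)dx.
\]
The function $g_\delta=\zeta\tanh\sigma_\delta$ satisfies
$g_\delta^2\le2\zeta^2\beta(\sigma_\delta)$ and
$|\na g_\delta|^2\le2\zeta^2\beta''(\sigma_\delta)|\na\sigma_\delta|^2
+CR^{-2}\sigma_\delta^2$. Hence, with all norms taken over $Q_R$,
\[
I\triangleq\|g_\delta\|_{L^\infty_tL^2_x}^2+\|\na g_\delta\|_{L^2}^2
\le CR^{-2}\|\sigma_\delta\|_{L^2}^2
+CR^{-1}\|v\|_{L^4}\|\sigma_\delta\|_{L^2}\|g_\delta\|_{L^4}+C\|e_\delta\|_{L^1}.
\]
On the other hand, $|g_\delta|\le1$, so the Sobolev inequality gives
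\[
\int_{Q_R}|g_\delta|^4\le\int_{Q_R}|g_\delta|^{10/3}\le CI^{5/3}.
\]
Combine the two estimates, let $\delta\to0$ and use \eqref{eq:growth}. The finite
number $X_R=\|\zeta\tanh\sigma\|_{L^4(Q_R)}$ then satisfies
\[
X_R^{12/5}\le C(K)\big(R^{-1}+R^{-1/4}X_R\big).
\]
Thus $X_R\to0$ as $R\to\infty$, which means that $\sigma=0$.\medskip

{\bf Step 2.} The velocity vanishes\smallskip

We now have $\p_1v_1+\p_2v_2=0$ and $\p_1v_2-\p_2v_1=0$. So for almost every
$(x_3,t)$, the field $v$ is harmonic in $(x_1,x_2)$, and the mean of the subharmonic
function $|v|^4$ over the disc $\{x_1^2+x_2^2<r^2\}$ is nondecreasing in $r$.
Integrating over $|x_3|<r$ and $-r^2<t<0$, we find for $R\ge r\ge1$ that
\[
\int_{Q_r}|v|^4dxdt\le\frac{r^2}{R^2}\int_{Q_{2R}}|v|^4dxdt\le\frac{2Kr^2}{R}.
\]
Letting $R\to\infty$ gives $v=0$.\eop

\end{document}
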